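# Graded Cascaded Pulsed Source of Polarization Entangled Photons with Near-Unit Visibility over the Entire Cone

Claude

*Autonomous unpublished manuscript*

## Abstract

A pulsed source of polarization entangled photons is proposed in which $N$ type-II crystals of graded nonlinearity alternate with plates that exchange the photon polarizations. The amplitudes of one Bell state add, while those that carry distinguishing information cancel to high order over the entire output cone. All beams share one path, and group velocity matching is not needed. For the pump and total crystal thickness that limit the two-crystal cascade to 86% visibility, eight crystals with ideal thin plates give a calculated visibility above 99.999% without spectral filters, and at least seven times the pair rate per direction. The worst-case infidelity in a fixed collection window can be made to fall as $\exp[-(2+o(1))N\ln N]$. We prove that this rate is optimal in a general class of type-II stacks. The results are theoretical.

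## 1. Introduction

Spontaneous parametric down conversion (SPDC) supplies entangled photons for most work in optical quantum information. A source is judged by how many usable pairs it emits and by how close they are to a Bell state. Under pulsed pumping these two requirements tend to conflict.

The standard type-II source uses only the two directions in which the ordinary and extraordinary cones cross [1]. Two crossed type-I crystals make a whole cone available [2]. A short pump pulse, however, marks the time at which a pair is created and lowers the visibility [3]. Bitton, Grice, Moreau and Zhang [4] overlapped the cones of two type-II crystals and showed that constant delays equalize the mean arrival times all around them. They observed a visibility of 74%. Their theoretical maximum was 86%, owing to timing information that delay lines cannot remove.

This limit has since been overcome by recombining separate paths at a polarizing beam splitter, as in the Bell-state synthesizer [5] and in bidirectionally pumped sources [6]. Such interferometers ideally have unit visibility, but their rate per direction is bounded by that of a uniform crystal. In-line sources also reach high visibility when compensators cancel the leading temporal and spatial walk-off [7].

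Three approaches are closer to ours. Branning et al. symmetrized the type-II amplitude by a second pass with the polarizations exchanged [8]. Two stages joined by such an exchange also raise the brightness [9]. Sevilla-Gutiérrez et al. recently optimized this arrangement with an imaging relay, for a group-velocity-matched or continuous pump [10]. U'Ren et al. placed birefringent spacers between type-II crystals, which limits the walk-off to that of one segment [11]. Hegazy, Obayya and Saleh proposed a lattice of orthogonal layers that reduces distinguishability over the whole cone [12]. In these periodic lattices the mismatch of a single layer remains, and it falls only as a power of the number of layers. Crystals pumped along a threefold axis avoid the problem by symmetry, but poled stacks of them are so far only microns thick [13].

Here we show that an in-line cascade of ordinary birefringent crystals can cancel the single-layer mismatch to any order, while its rate per direction grows in proportion to the number of crystals. The polarization exchange is taken from [8–10]. Binomial weighting is familiar from antenna arrays [14] and has been used to remove spectral side lobes in nonlinear interferometers [15]. High-order cancellation by repeated flips is also the idea of dynamical decoupling [16]. What is new is the use of the exchange to place the unwanted Bell state on a multiple zero of the array factor, the resulting bounds on visibility and rate, and the proof of optimality.

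We begin with a single crystal of thickness $d$, working to first order in the nonlinearity with a mode-independent nonlinear coefficient. Beams A and B are opposite halves of the far field. Let $a$ and $b$ be plane-wave modes in these beams, each specified by a frequency and a transverse wave vector. They are pumped by the mode $a+b$. As in [4], H and V denote ordinary and extraordinary polarization. In terms of the exact longitudinal wave numbers, define

$$\kappa=k_p(a+b)-\tfrac12\left[k_o(a)+k_e(a)+k_o(b)+k_e(b)\right],$$

$$\delta=\tfrac12\left[k_e(a)-k_o(a)-k_e(b)+k_o(b)\right].\tag{1}$$

The phase mismatch is $\kappa+\delta$ for $|H_AV_B\rangle$ and $\kappa-\delta$ for $|V_AH_B\rangle$. Let $Z$ equal $+1$ and $-1$ on these two states, and let $X$ exchange them. Propagation over a length $z$ multiplies the pair amplitude, relative to the pump, by $e^{-i(\kappa+\delta Z)z}$. The Bell states $|\Psi^\pm\rangle=(|H_AV_B\rangle\pm|V_AH_B\rangle)/\sqrt2$ satisfy $X|\Psi^\pm\rangle=\pm|\Psi^\pm\rangle$ and $Z|\Psi^\pm\rangle=|\Psi^\mp\rangle$.

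Every thin slice creates $|\Psi^+\rangle$. Referred to its midplane, the crystal therefore emits

$$\int_{-d/2}^{d/2}e^{i(\kappa+\delta Z)t}\,dt\;|\Psi^+\rangle=u_+|\Psi^+\rangle+u_-|\Psi^-\rangle,$$

$$u_+=\int_{-d/2}^{d/2}\cos\kappa t\,\cos\delta t\,dt,\qquad u_-=-\int_{-d/2}^{d/2}\sin\kappa t\,\sin\delta t\,dt.\tag{2}$$

All the distinguishing information, temporal and spatial, is contained in $u_-$.

Now take $N$ such crystals with parallel optic axes, numbered from the output end, with relative nonlinearities $0\le g_j\le1$. Each is followed by a plate that exchanges H and V for both photons and leaves the pump polarization unchanged. The plates are identical and act as $e^{-i\gamma}X$, where $\gamma(a,b)$ is the phase mismatch accumulated in one plate. We call the plates thin when $\gamma$ is negligible modulo $2\pi$. The last element is a non-converting crystal of thickness $d/2$.

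Since $XZ=-ZX$, the passage from one midplane to the next, or from the last midplane to the exit, is exactly

$$e^{-i(\kappa+\delta Z)d/2}\,e^{-i\gamma}X\,e^{-i(\kappa+\delta Z)d/2}=e^{-i\phi}X,\qquad \phi=\kappa d+\gamma.\tag{3}$$

A pair from crystal $j$ undergoes this operation $j$ times. With $E$ the pump amplitude at the exit and $G(x)=\sum_{j=1}^Ng_jx^j$, the output is

$$\sqrt2\,E(a+b)\left[u_+G(e^{-i\phi})\,|\Psi^+\rangle+u_-G(-e^{-i\phi})\,|\Psi^-\rangle\right].\tag{4}$$

The two Bell states thus see different array factors. We choose an integer $n\ge1$ and an even integer $M\ge2$, and set

$$G(x)=2x\left(\frac{1+x}{2}\right)^{n}\left(1+x^2+\dots+x^{M-2}\right),\qquad N=M+n-1.\tag{5}$$

The binomial coefficients $\binom nk$ with $k$ of one parity sum to $2^{n-1}$, so no weight exceeds one. The weights sum to $G(1)=M$. For example, $n=3$ and $M=6$ give $(1,3,4,4,4,4,3,1)/4$. The last factor of Eq. (5) is even in $x$, and hence

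$$\left|G(-e^{-i\phi})\right|=\left|\tan(\phi/2)\right|^{n}\left|G(e^{-i\phi})\right|.\tag{6}$$

For $|\phi|<\pi/2$ the unwanted amplitude is suppressed exponentially in $n$. No expansion of the wave numbers in frequency or angle has been made, and the pump may have any spectrum and any transverse profile.

With ideal compensating spacers [11] in place of the exchange plates, $X$ in Eq. (3) becomes the identity. Both Bell states then have the same array factor, whatever the weights. Their amplitude ratio remains $|u_-/u_+|\approx|\kappa\delta|d^2/12$, so at fixed total thickness the infidelity in a given pair of modes falls only as $N^{-4}$.

## 2. Proposed Experiment

The cascade can be made of BBO, with the 395 nm pump and the cut angle $\psi=43.65^\circ$ of [4]. The effective type-II coefficient is $d_{22}\cos^2\psi\cos3\chi$, where $\chi$ is the azimuth of the cut about the optic axis [17]. The refractive indices do not depend on $\chi$. Cutting crystal $j$ with $\cos3\chi_j=g_j$ therefore sets the weights without disturbing Eq. (3), and $\chi=30^\circ$ provides the final non-converting crystal. This crystal is the only delay line, and it covers the whole cone. In poled materials the weights could be set by the domain pattern [18].

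Each exchange plate is half-wave at 790 nm and full-wave at 395 nm. Its phase is tuned so that $\gamma=0$ on the cone $\kappa=0$, which passes through the two crossing directions of [1]. By Eq. (4), the emission is concentrated on rings. Those on which $\phi$ is an even multiple of $\pi$ carry $|\Psi^+\rangle$, and those on which it is an odd multiple carry $|\Psi^-\rangle$. We first collect the ring $\phi=0$. In each direction its spectrum is centered at $\delta=0$, which is degenerate at the crossing directions and detuned elsewhere.

Let $P_\pm$ be the squared moduli of the two amplitudes in Eq. (4), integrated over the collected modes. With the analyzers at $\theta_A=\pi/4$ and $\theta_B=\pm\pi/4$, the coincidence rates are proportional to $P_\pm$. The visibility in this basis is

$$\mathcal V=\frac{P_+-P_-}{P_++P_-},\tag{7}$$

and the fidelity with $|\Psi^+\rangle$ is $(1+\mathcal V)/2$. The target state is the same in every direction, so the detectors need not resolve position on the ring.

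Our first bound holds for arbitrary dispersion. Suppose that the collected pairs have $|\phi|\le\phi_0$ and $|\kappa|d\le\phi_0$, with $\phi_0<\pi$. Suppose also that $|\delta|d\le\pi$, which at $\kappa=0$ includes the full width at half maximum of the spectrum. For $0\le t\le d/2$ we have $|\sin\kappa t|\le\tan(\phi_0/2)\cos\kappa t$. In addition,

$$\int_0^{d/2}\cos\kappa t\,\left(\cos\delta t-|\sin\delta t|\right)dt\ge0.$$

This follows on integrating by parts, because $\cos\kappa t$ is positive and nonincreasing and the primitive $[\sin(|\delta|t)+\cos\delta t-1]/|\delta|$ is nonnegative. Thus $|u_-|\le u_+\tan(\phi_0/2)$. With Eq. (6), the infidelity in every collected pair of modes is at most $\tan^{2n+2}(\phi_0/2)$, and

$$1-\mathcal V\le2\tan^{2n+2}(\phi_0/2).\tag{8}$$

For $n=5$ and $M=12$, the first zeros of the array factor lie at $\phi=\pm\pi/6$. Taking $\phi_0=\pi/6$ gives $1-\mathcal V<3\times10^{-7}$.

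For a direct comparison with [4] we now remove the restriction on $\delta$ and collect all frequencies. We take a plane-wave pump with a Gaussian spectrum, and keep only the group velocity terms of the dispersion, with velocities independent of direction. In a fixed direction $\kappa$ and $\phi$ then depend only on the pump detuning, while $\delta$ is linear in the frequency difference of the photons. Parseval's theorem applied to Eq. (2) gives

$$\int_{-\infty}^{\infty}|u_\pm|^2\,d\delta=\pi d\,(1\pm\operatorname{sinc}\kappa d),$$

where $\operatorname{sinc}y=\sin y/y$. In the same units, one polarization ordering generated over a thickness $L$ gives $2\pi L$. This is the rate of the cascade of [4] with total thickness $L$, since each of its crystals supplies one ordering. Relative to that source, at equal pump power and with $L=Nd$, our rates per pair of directions are

$$R_\pm=\frac1N\left\langle(1\pm\operatorname{sinc}\kappa d)\left|G(\pm e^{-i\phi})\right|^2\right\rangle,\qquad R=R_++R_-.\tag{9}$$

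The brackets denote the average over the pump spectrum. On the ring, $\kappa d$ and $\phi$ are jointly Gaussian with zero mean. Let $s$ bound both standard deviations.

For one crystal in which $\kappa d$ has standard deviation $s$, Eq. (9) gives $\mathcal V=\sqrt{\pi/2}\,\operatorname{erf}(s/\sqrt2)/s$. This is also the visibility given by Eqs. (3) and (4) of [4] at the optimal delays, with $s=\sigma(2t_p-t_o-t_e)/4$ in their notation. Their 86% corresponds to $s=1$ for each of two 1.07 mm crystals. Dividing the same 2.14 mm among $N$ crystals with thin plates gives $Ns=2$.

To bound $R_+$, draw $j$ and $k$ independently with probabilities $g_j/M$. By Eq. (5), each has variance $n/4+(M^2-4)/12$. Let $y$ be zero with probability one half and uniform on $[-1,1]$ otherwise. Then

$$(1+\operatorname{sinc}\kappa d)\,|G(e^{-i\phi})|^2=2M^2\,\mathbb E\cos\left[(j-k)\phi+y\kappa d\right].$$

The pump average of each cosine is $e^{-D/2}$, where $D$ is the variance of its argument. Since $\mathbb Ey=0$ and $\mathbb Ey^2=1/6$, we have $\mathbb ED\le s^2(M^2+3n-3)/6$. Jensen's inequality now gives

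$$R\ge R_+\ge\frac{2M^2}{N\Gamma},\qquad \Gamma=\exp\left[\frac{s^2(M^2+3n-3)}{12}\right]\le e^{(Ns)^2/12}.\tag{10}$$

To bound $R_-$, we use $|G(-e^{-i\phi})|\le M|\phi/2|^n$ and $1-\operatorname{sinc}\kappa d\le(\kappa d)^2/6$. Hölder's inequality and the Gaussian moments give $\langle\phi^{2n}(\kappa d)^2\rangle\le(2n+1)!!\,s^{2n+2}$. Since $1-\mathcal V\le2R_-/R_+$,

$$1-\mathcal V\le\Gamma\,\frac{(2n+1)!!}{6\cdot4^{n}}\,s^{2n+2}.\tag{11}$$

At fixed $Ns$, with $n$ and $M$ both near $N/2$, the rate grows linearly with $N$. The error falls faster than exponentially, because $(2n+1)!!\le(n+1)^{n+1}$.

Table I evaluates these bounds. The columns with $Ns=4$ describe a pump of twice the bandwidth. For the graded cascade they also describe the original pump with plates that add as much delay between pump and pair as the crystals do.

**TABLE I.** Calculated visibility defect and relative rate, without spectral filters, for 2.14 mm of converting BBO.

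| Source | $1-\mathcal V$ ($Ns=2$) | $R$ ($Ns=2$) | $1-\mathcal V$ ($Ns=4$) | $R$ ($Ns=4$) |
|---|---|---|---|---|
| Cascade of [4] | 0.14 | 1 | 0.40 | 1 |
| $N=5,\ n=2$ | $\le8.3\times10^{-4}$ | $\ge4.9$ | $\le0.12$ | $\ge2.3$ |
| $N=8,\ n=3$ | $\le5.2\times10^{-6}$ | $\ge7.2$ | $\le2.6\times10^{-3}$ | $\ge3.7$ |
| $N=16,\ n=5$ | $\le3.1\times10^{-11}$ | $\ge14.6$ | $\le2.3\times10^{-7}$ | $\ge7.9$ |

The edges of the ring, and the other rings, need not be discarded. Write $\phi=\phi_q+\xi$, where $\xi$ is due to the pump detuning and $\phi_q$ depends on the transverse wave vector $\mathbf q$ of photon A. Terms linear in $\mathbf q$ cancel between the two photons. In the paraxial approximation $\phi_q$ is then a constant plus a positive quadratic form, so equal intervals of $\phi_q$ have equal areas. Collect any whole number of periods of $\phi_q$, and place in beam A a zoned retarder that reverses the sign of V wherever $\cos\phi_q<0$. This interchanges the two Bell states in those zones.

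Put $K=2\pi\sum_j g_j^2\ge2\pi M^2/N$. Let $Q$ be the probability that $\cos(\phi-\xi)<0$ when $\phi$ is drawn, independently of $\xi$, with density $|G(e^{-i\phi})|^2/K$ on $(-\pi,\pi)$. We integrate $NR_\pm$ over one period of $\phi_q$ and use $-0.22\le\operatorname{sinc}\le1$. The total is at least $0.78K$. The unwanted part is at most $1.22KQ$ in the unretarded zones and $2KQ$ in the retarded ones. Hence $1-\mathcal V\le8.3\,Q$.

The event defining $Q$ requires $|\xi|>\pi/6$ or $|\phi|>\pi/3$. The first has probability at most $e^{-\pi^2/(72s^2)}$. In the second range $|G|^2\le(3/4)^{n-1}/\sin^2(\phi/2)$, whose integral is $4\sqrt3\,(3/4)^{n-1}$. Therefore

$$1-\mathcal V\le\frac{10N}{M^2}\left(\frac34\right)^{n-1}+9\,e^{-\pi^2/(72s^2)}.\tag{12}$$

The constants are crude. Within the stated approximations, however, Eq. (12) shows that the complete emission into these zones approaches a single Bell state exponentially in $N$, again for fixed $Ns$ and $n\approx M\approx N/2$.

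## 3. Discussion

A uniform type-II crystal has $R=2$ by Eq. (9). Dividing the pump between interferometer arms and recombining the outputs [5,6] cannot increase this. Two stages with a polarization exchange [8–10] have $R\le4$ at the same total interaction length, even with perfect retiming and imaging. For the pump of [4], all three graded cascades in Table I exceed both values. A spacer lattice can have a similar rate, but it retains the power-law error of one segment.

The gain in rate comes from concentrating the emission onto rings, and we do not claim a larger total over all angles. Type-0 and waveguide sources, which have stronger coupling, can be brighter in absolute terms.

One may ask whether other thicknesses, weights or plate positions would converge faster. Consider any stack of $N$ slabs of one type-II material, of total thickness $L$, with thin exchange plates at any of the interfaces. Allow a final delay line of the same birefringence and of any length. Up to a common factor, the amplitudes of $|H_AV_B\rangle$ and $|V_AH_B\rangle$ are

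$$F_\pm(\kappa,\delta)=\int_0^L g_\pm(z)\,e^{i[\kappa z\pm\delta v(z)]}\,dz,\tag{13}$$

where $v$ is continuous and has slope $\pm1$ in each slab. The delay line adds a constant to $v$. We allow unequal strengths $0\le g_\pm\le1$, so a slab may produce both orderings, one, or neither.

Fix the effective length $\ell=\int g\,dz$, where $g=(g_++g_-)/2$, and fix a window $|\kappa|\le\kappa_0$, $|\delta|\le\delta_0$. We require the mean slab thickness $L/N$ to be at most $\pi/(2\kappa_0)$. Let $\varepsilon$ be the supremum over the window of the infidelity with $|\Psi^+\rangle$, and put $\delta_1=\min(\delta_0,1/L)$. Then every such stack obeys

$$\varepsilon\ge\frac12\left(\frac{\delta_1\ell}{9\pi N}\right)^2\left(\frac{\kappa_0\ell}{6\pi N}\right)^{2N}.\tag{14}$$

To prove this, put $S=(F_+-F_-)/2$. The infidelity is $2|S|^2/(|F_+|^2+|F_-|^2)$, and $|F_+|+|F_-|\le2\ell$. Hence $\varepsilon\ge\sup|S|^2/(2\ell^2)$.

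The phase $\delta_1v$ varies by at most one radian and is strictly monotonic in each slab. So $\sin\delta_1v$ changes sign at points $z_1,\dots,z_m$ with $m\le N$. Define

$$w(z)=\prod_{i=1}^m\sin\frac{\kappa_0(z-z_i)}{N}.$$

All the arguments lie in $[-\pi/2,\pi/2]$, so $w\sin\delta_1v$ has a constant sign. On expanding the sines, $w$ becomes a sum of terms $c_re^{i\kappa_rz}$ with $|\kappa_r|\le\kappa_0$ and $\sum_r|c_r|\le1$. It follows that

$$\sup|S|\ge\left|\operatorname{Im}\sum_rc_rS(\kappa_r,\delta_1)\right|=\int_0^Lg\,|w|\,|\sin\delta_1v|\,dz.\tag{15}$$

We remove two sets from this integral. The first is where $\delta_1v$ lies within $\delta_1\ell/(6N)$ of a multiple of $\pi$. It has length at most $\ell/(3N)$ in each slab, and outside it $|\sin\delta_1v|\ge\delta_1\ell/(3\pi N)$.

The second is where $\prod_i|z-z_i|<(\ell/12)^m$, and is empty if $m=0$. By Pólya's theorem [19], the real set on which a monic polynomial of degree $m\ge1$ has modulus at most $\rho^m$ has length at most $4\rho$. The second set therefore has length at most $\ell/3$. Outside it, $|w|\ge[\kappa_0\ell/(6\pi N)]^m\ge[\kappa_0\ell/(6\pi N)]^N$, since the base is less than one.

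Because $g\le1$, its integral over what remains is at least $\ell/3$. Inserting these three estimates in Eq. (15) proves Eq. (14).

No finite stack in this class is therefore perfect. Since $1/L\ge2\kappa_0/(\pi N)$, all of them have $\ln\varepsilon\ge-2N\ln N-O(N)$. The graded cascade belongs to the class for large $N$ if we take $d=\ell/M$, with $M$ an even integer nearest to $N/\ln N$. The argument leading to Eq. (8) then gives $\varepsilon\le\tan^{2(N-M+2)}[\kappa_0\ell/(2M)]$. The two bounds agree to leading order in the exponent, so the best attainable infidelity is

$$\varepsilon_{\rm opt}=\exp\left[-(2+o(1))\,N\ln N\right].\tag{16}$$

In practice the optics will set the limit first. The weights are not critical. Independent zero-mean relative errors of rms size $\eta$ raise the mean of $R_-$ by at most $\eta^2Ms^2/(6N)$. For $N=8$, $Ns=2$ and $\eta=0.1$, this corresponds to about $2\times10^{-5}$ in visibility.

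The plates and the thicknesses matter more. If each period departs from Eq. (3) by at most $\mu$ in operator norm, the output changes by at most $\mu\sum_jjg_j=\mu M(N+1)/2$ single-crystal amplitudes. The ideal output at the center of the ring is $M$ such amplitudes. The infidelity there is thus at most $\mu^2(N+1)^2/4$, which is about $10^{-3}$ for five crystals and $\mu=0.01$. Broadband operation calls for achromatic plates.

We have also neglected reflections, processes far from phase matching, the angular variation of the nonlinear coefficient and multiple pairs. Equations (9)–(12) further neglect higher-order dispersion. The smallest entries of Table I show that the intrinsic timing limit has been removed, and they should not be read as forecasts of a measurement.

To summarize, polarization exchange combined with graded nonlinearity makes a pulsed type-II cascade emit nearly the same Bell state all around its output cone, with one uniform delay line. Dividing a given thickness into more crystals raises both the visibility and the rate per direction. At fixed effective length, the infidelity falls at the fastest rate, to leading order in the exponent, that stacks of this class allow.
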